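# One chart and one contraction: intrinsic aggregation on a hemisphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of the theorem of Fetecau, Park and Patacchini on well-posedness of the aggregation equation with geodesic interactions on a spherical cap. It uses only Banach's fixed point theorem and Gronwall's inequality. The same chart gives a short proof of their consensus theorems, under weaker hypotheses and with rates.

## 1. Statements and previous work

Let $d$ be the geodesic distance on the unit sphere $\mathbb S^k\subset\mathbb R^{k+1}$. Let $N$ be the north pole and $D_r=\{x:d(x,N)<r\}$. Fix $0<R<\pi/2$ and put $D=D_R$. This is the set $\mathcal D_\varepsilon$ of [1], with $R=\pi/2-\varepsilon$. Write $\mathcal P(D)$ for the Borel probability measures on $D$.

As in [1], we assume throughout that $g:[0,\infty)\to\mathbb R$ is differentiable and that $g'$ is locally Lipschitz. The equation is
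$$
\partial_t\rho_t+\operatorname{div}(\rho_tv_t)=0,\qquad v_t(x)=\int F(x,y)\,d\rho_t(y),\qquad F(x,y)=-\nabla_x\, g(d(x,y)^2).
$$

We use the notion of solution of [1]. Let $\rho_0\in\mathcal P(D)$, and let $S$ be its support in $D$. A *solution in $D$ on $[0,T)$* is a family $\rho_t\in\mathcal P(D)$ such that the problem
$$
\partial_t\Psi_t(x)=v_t(\Psi_t(x)),\qquad \Psi_0(x)=x \tag{1}
$$
has a unique solution $\Psi:[0,T)\times S\to D$, and $\rho_t=(\Psi_t)_\#\rho_0$.

The main theorem of [1], Theorem 3.6 there, is the following.

**Theorem 1 (well-posedness).** *If $\rho_0\in\mathcal P(D)$ has compact support, then for some $T>0$ there is a unique solution in $D$ on $[0,T)$ starting from $\rho_0$. It is narrowly continuous in time. Uniqueness holds for every $T$ and every $\rho_0\in\mathcal P(D)$.*

Compactness of $S$ is implicit in [1], whose proof applies a flow theorem for compact sets (Theorem A.3) to $S$. Without it, existence in $D$ is false, as we show in §4.1. No initial datum is lost: every $\rho_0\in\mathcal P(D_R)$ has compact support in $D_{R'}$ for $R<R'<\pi/2$, and Theorem 1 applies there.

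The other principal results of [1] are global existence and consensus (Proposition 4.1 and Theorems 4.12 and 4.14). They are contained in the next theorem.

**Theorem 2 (consensus).** *Let $0<r\le R$, and let $\rho_0\in\mathcal P(D)$ be concentrated on $\overline D_r$.*

*(a) If $g'\ge0$ on $[0,4r^2]$, then the solution in $D$ exists on $[0,\infty)$ and stays concentrated on $\overline D_r$.*

*(b) If $g'>0$ on $(0,4r^2]$, then there is $p\in\overline D_r$ such that*
$$
\delta(t):=\sup\{d(x,p):x\in\operatorname{supp}\rho_t\}\longrightarrow0\qquad(t\to\infty).
$$

*(c) If $g'(s)\ge cs^\alpha$ on $[0,4r^2]$ with $c,\alpha>0$, then $\delta(t)=O(t^{-1/(2\alpha)})$. If $g'>0$ on $[0,4r^2]$ and $\rho_0$ is not a Dirac mass, then $e^{2g'(0)t}\delta(t)$ stays between two positive constants.*

### Previous proofs

The proof of Theorem 1 in [1] follows Cañizo, Carrillo and Rosado [4], and has two layers. First it constructs a flow on the manifold for each prescribed curve of measures (Theorem A.3 and Lemma A.5). Then it finds a fixed point among curves of measures in the Wasserstein metric. This needs transport estimates (Lemma 2.3), a geodesic comparison of flows (Lemma 3.1), and two Lipschitz computations (Lemmas 3.3 and 3.5).

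Fetecau and Patacchini [2] extend this scheme to general manifolds, using parallel transport and curvature comparison. On the sphere their hypotheses require diameter less than $\pi/2$. Fetecau and Park [3], who treat attractive potentials, explain how to reach every cap of radius less than $\pi/2$. These are the simplest proofs known to me.

For consensus, put
$$
\gamma(\theta)=2g'(\theta^2)\frac{\theta}{\sin\theta},\qquad \gamma(0)=2g'(0).
$$
The previous results on the sphere are as follows.

- Theorem 4.12 of [1] gives Wasserstein convergence to a Dirac mass if $g$ is $C^2$ and $\gamma$ is positive and nondecreasing. Theorem 4.14 treats finitely many particles, with $g\in C^2$, $g'(s)\ge cs^\alpha$ and $r<\pi/4$. Both use energy dissipation and Barbalat's lemma.
- Theorem 3.1 of [3] gives $\iint d(x,y)\,d\rho_t\,d\rho_t\to0$ when $g'$ is positive away from $0$. It uses LaSalle's principle in Wasserstein space and Rauch's theorem. Section 4 of [3] gives rates for the diameter of the support if $r<\pi/4$ and $\gamma$ is nondecreasing. That paper also covers other manifolds of bounded curvature, which Theorem 2 does not.

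### What is new

The proof of Theorem 1 below replaces the two layers by a single contraction in a weighted supremum norm. It uses no metric on measures, no theory of flows on manifolds, no geodesic comparison of flows, and no result of [1–3].

Theorem 2 gives convergence of the whole support to a point, with rates, on every cap of radius less than $\pi/2$. It needs neither monotonicity of $\gamma$ nor a second derivative of $g$.

The ingredients are known, and the contribution is the reduction that lets them do all the work.

- Solving directly for the characteristics is standard in Euclidean space. See Golse [5, §1.3] and, for aggregation, Fetecau and Huang [6]. The exponential weight is Bielecki's device.
- The gnomonic chart has been used for consensus of finitely many agents. See Lageman and Sun [7], and Thunberg, Markdahl, Bernard and Gonçalves [8, §3.2] with the references there. Convex hulls and diameters are also used in [8].

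## 2. Proof of Theorem 1

**Step 1: the chart.** Let $x,y$ lie in the open upper hemisphere, so that $\theta=d(x,y)<\pi$. Differentiating $\cos\theta=x\cdot y$ gives
$$
F(x,y)=\gamma(\theta)\,\bigl(y-(x\cdot y)x\bigr). \tag{2}
$$

On the half-space $x_{k+1}>0$ define the gnomonic projection
$$
\varphi(x)=(x_1,\dots,x_k)/x_{k+1}.
$$
It maps the open hemisphere diffeomorphically onto $\mathbb R^k$, and $D_r$ onto the ball $B_r=\{|u|<\tan r\}$. Put $B=B_R$.

Let $u=\varphi(x)$ and $w=\varphi(y)$. The quotient rule gives $d\varphi_x(y)=\frac{y_{k+1}}{x_{k+1}}(w-u)$, and in particular $d\varphi_x(x)=0$. So in this chart $F$ becomes
$$
b(u,w)=a(u,w)(w-u),\qquad a(u,w)=\gamma(d(x,y))\,\frac{y_{k+1}}{x_{k+1}}.
$$

The function $a$ is locally Lipschitz on $\mathbb R^k\times\mathbb R^k$. Indeed, $\varphi^{-1}$ is smooth, $d$ is Lipschitz by the triangle inequality, and $\gamma$ is locally Lipschitz on $[0,\pi)$.

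Multiply $a$ by a smooth compactly supported function equal to $1$ on $\overline B\times\overline B$. This does not change the equation in $B$. There are now constants $\beta,L>0$ such that, everywhere,
$$
|b|\le\beta,\qquad |b(u,w)-b(u',w')|\le L\bigl(|u-u'|+|w-w'|\bigr).
$$
From now on we identify $D$ with $B$.

**Step 2: the contraction.** For maps $U:[0,\infty)\times\mathbb R^k\to\mathbb R^k$, put
$$
\|U\|=\sup_{t,\xi}e^{-4Lt}|U_t(\xi)|.
$$
Let $I_t(\xi)=\xi$. The continuous maps with $\|U-I\|<\infty$ form a complete metric space with distance $\|U-V\|$. Define
$$
(\Gamma U)_t(\xi)=\xi+\int_0^t\!\!\int_S b\bigl(U_s(\xi),U_s(\eta)\bigr)\,d\rho_0(\eta)\,ds.
$$
The map $\Gamma U$ is continuous by dominated convergence, and $|(\Gamma U)_t(\xi)-\xi|\le\beta t$. So $\Gamma$ maps the space into itself. Moreover,
$$
\|\Gamma U-\Gamma V\|\le\sup_t e^{-4Lt}\int_0^t2Le^{4Ls}\,ds\;\|U-V\|\le\tfrac12\|U-V\|. \tag{3}
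$$
Hence $\Gamma$ has a fixed point $U$, and it satisfies
$$
\partial_tU_t(\xi)=\int_S b\bigl(U_t(\xi),U_t(\eta)\bigr)\,d\rho_0(\eta),\qquad U_0(\xi)=\xi. \tag{4}
$$

**Step 3: existence.** Suppose that
$$
U_t(S)\subset B\qquad\text{for all }0\le t<T. \tag{5}
$$
If $S$ is compact, this holds with $T=\operatorname{dist}(S,\partial B)/\beta>0$.

Put $\rho_t=(U_t)_\#\rho_0\in\mathcal P(B)$. This curve is narrowly continuous by dominated convergence. Equation (4) says that $U$ solves (1) for the field $v_t(u)=\int b(u,w)\,d\rho_t(w)$. This field is $L$-Lipschitz in $u$, so by Gronwall's inequality (1) has no other solution. Thus $\rho_t$ is a solution.

**Step 4: uniqueness.** Take any solution on any interval $[0,T)$, with flow $\Psi$. Substituting $\rho_t=(\Psi_t)_\#\rho_0$ in (1) and integrating gives $\Psi=\Gamma\Psi$ on $[0,T)\times S$.

Estimate (3) holds equally with the suprema restricted to $[0,T)\times S$, and needs only measurability in $\xi$. The restricted norm $\|\Psi-U\|$ is finite, because $|\Psi_t-U_t|\le2\beta t$. So $\|\Psi-U\|\le\frac12\|\Psi-U\|$ forces $\Psi=U$ on $[0,T)\times S$. Hence $\rho_t=(U_t)_\#\rho_0$. ∎

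The proof also shows that (5) is necessary and sufficient for existence in $D$ on $[0,T)$. When $S$ is finite, (4) is the particle system of [1], so particles need no separate treatment.

## 3. Proof of Theorem 2

We use an elementary observation, usually credited to Danskin. Let $Z$ be compact, and let $f$ and $\partial_tf$ be continuous on $[0,\infty)\times Z$. Then $m(t)=\max_zf(t,z)$ is locally Lipschitz. At each $t>0$ where $m$ is differentiable,
$$
m'(t)=\partial_tf(t,z)\quad\text{for every maximizer }z, \tag{6}
$$
because the nonnegative function $m-f(\cdot,z)$ vanishes at $t$.

Let $\Sigma\subset\overline B_r$ be the closure of $S$ in $\mathbb R^k$. In every part of the theorem, $a\ge0$ on $\overline B_r\times\overline B_r$. Construct $U$ with $|a|$ in place of $a$. We shall see that trajectories from $\Sigma$ stay in $\overline B_r$, where this replacement changes nothing. So we may assume $0\le a\le A$ everywhere.

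**(a)** For a unit vector $e$, apply (6) to $e\cdot U_t(\xi)$ with $\xi\in\Sigma$. At a maximizer $\xi$, (4) gives
$$
\partial_t\,e\cdot U_t(\xi)=\int a\bigl(U_t(\xi),U_t(\eta)\bigr)\;e\cdot\bigl(U_t(\eta)-U_t(\xi)\bigr)\,d\rho_0(\eta)\le0.
$$
So $\max_\Sigma e\cdot U_t$ is nonincreasing for every $e$. Equivalently, the compact convex sets
$$
C_t=\operatorname{conv}U_t(\Sigma)
$$
decrease with $t$. In particular $C_t\subset\overline B_r$. If $r<R$, this proves (5) with $T=\infty$.

If $r=R$, fix $\xi\in S$ and a unit vector $e$, and put $h(t)=\tan R-e\cdot U_t(\xi)\ge0$. Since $e\cdot(U_t(\eta)-U_t(\xi))\le h(t)$ for $\eta\in S$, we have $h'\ge-Ah$. As $h(0)>0$, the function $h$ stays positive. Again (5) holds with $T=\infty$.

**(b)** A Dirac mass is stationary, so assume that $\rho_0$ is not one. Let
$$
\Delta(t)=\operatorname{diam}U_t(\Sigma)=\operatorname{diam}C_t.
$$
This function is Lipschitz and nonincreasing, and $\Delta(0)>0$. At a time when $\Delta>0$, choose $u,w\in U_t(\Sigma)$ with $|u-w|=\Delta$. For $z\in U_t(\Sigma)$ put
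$$
\lambda(z)=\frac{(z-u)\cdot(w-u)}{\Delta^2},\qquad\text{so that}\qquad 1-\lambda(z)=\frac{(z-w)\cdot(u-w)}{\Delta^2}.
$$
By Cauchy–Schwarz,
$$
\lambda\Delta\le|z-u|\le\Delta,\qquad(1-\lambda)\Delta\le|z-w|\le\Delta. \tag{7}
$$
In particular $0\le\lambda\le1$.

Apply (6) to $|U_t(\xi)-U_t(\eta)|^2$ on $\Sigma\times\Sigma$. For almost every such $t$ we get $\Delta\Delta'=(w-u)\cdot(v_t(w)-v_t(u))$, that is,
$$
\frac{\Delta'}{\Delta}=-\int\bigl[\lambda(z)\,a(u,z)+(1-\lambda(z))\,a(w,z)\bigr]\,d\rho_t(z). \tag{8}
$$
Thus $\Delta'\ge-A\Delta$, so $\Delta$ never vanishes.

For $0<s\le2\tan r$ let
$$
\kappa(s)=\min\{a(z,z'):z,z'\in\overline B_r,\ |z-z'|\ge s\}.
$$
This function is nondecreasing. It is positive by compactness and the hypothesis on $g'$.

For each $z$, one of the two weights in (8) is at least $1/2$. By (7), the corresponding point $u$ or $w$ is at distance at least $\Delta/2$ from $z$. Therefore
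$$
\Delta'\le-\tfrac12\,\Delta\,\kappa(\Delta/2)\qquad\text{almost everywhere}. \tag{9}
$$
If $\Delta$ had a positive limit, (9) would bound $\Delta'$ above by a negative constant, which is impossible. So $\Delta\to0$, and the nested compact sets $C_t$ shrink to a point $p$.

The closure of $\operatorname{supp}\rho_t$ is $U_t(\Sigma)$, and $p\in C_t$. Also, $d$ is comparable to the Euclidean distance on $\overline B$. Hence $\delta(t)/\Delta(t)$ stays between two positive constants. This proves (b).

**(c)** If $g'(s)\ge cs^\alpha$ with $\alpha\geq 0$, then $\kappa(s)\ge c_1s^{2\alpha}$ for some $c_1>0$. So (9) gives $\Delta'\le-c_2\Delta^{1+2\alpha}$ with $c_2>0$. For $\alpha>0$ this reads $(\Delta^{-2\alpha})'\ge2\alpha c_2$, which gives the first claim.

If $g'>0$ on $[0,4r^2]$, we may take $\alpha=0$. Then $\Delta$ decays exponentially, so $\int_0^\infty\Delta\,dt<\infty$. Since $a$ is Lipschitz and $a(z,z)=2g'(0)$ on $\overline B_r$, (8) gives
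$$
\bigl|(\log\Delta)'+2g'(0)\bigr|\le\operatorname{Lip}(a)\,\Delta.
$$
Integrating shows that $\log\Delta(t)+2g'(0)t$ is bounded. ∎

For $r<R$, the hypothesis in (b) is optimal among attractive potentials. If $g'(\theta^2)=0$ for some $0<\theta\le2r$, then two point masses at distance $\theta$ are stationary.

## 4. Complements

### 4.1. Compact support cannot be dropped from Theorem 1

Take $g(s)=-s$, so that $a<0$ on $\overline B\times\overline B$. Let $\rho_0\in\mathcal P(B)$ have noncompact support $S$, for example the uniform measure. Then the closure of $S$ contains a point $\xi\in\partial B$. Since $\xi\cdot(\eta-\xi)<0$ for all $\eta\in B$,
$$
\xi\cdot\partial_tU_t(\xi)\big|_{t=0}=\int a(\xi,\eta)\,\xi\cdot(\eta-\xi)\,d\rho_0(\eta)>0.
$$
So $U_t(\xi)\notin\overline B$ for all small $t>0$. For each such $t$, continuity of $U_t$ gives $U_t(S)\not\subset B$. Thus (5) fails for every $T>0$, and there is no solution in $D$.

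### 4.2. Stability and the mean-field limit

Let $W_1(\mu,\nu)$ be the infimum of $\int d(x,y)\,d\omega$ over all couplings $\omega$ of $\mu$ and $\nu$. We claim that any two solutions in $D$ satisfy
$$
W_1(\rho_t,\sigma_t)\le e^{Ct}\,W_1(\rho_0,\sigma_0) \tag{10}
$$
on their common interval, with $C$ depending only on $g$ and $R$. The argument is Dobrushin's [9].

By (2), there is $\Lambda$ such that, for points of $D$,
$$
|F(x,y)-F(x',y')|\le\Lambda\bigl(d(x,x')+d(y,y')\bigr).
$$
Also $d(x,y)=2\arcsin(|x-y|/2)$ and $|x-y|\le2\sin R$ on $D$. So $d$ is a Lipschitz function of $|x-y|$ there, with constant $1/\cos R$.

Let $\Psi,\Phi$ be the two flows on the sphere, and let $\omega$ couple $\rho_0$ and $\sigma_0$. Put $q(t)=\int d(\Psi_tx,\Phi_ty)\,d\omega(x,y)$. By (1),
$$
d(\Psi_tx,\Phi_ty)\le d(x,y)+\frac{\Lambda}{\cos R}\int_0^t\bigl[d(\Psi_sx,\Phi_sy)+q(s)\bigr]\,ds.
$$
Integrate against $\omega$ and apply Gronwall's inequality. This gives
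$$
W_1(\rho_t,\sigma_t)\le q(t)\le e^{2\Lambda t/\cos R}q(0).
$$
Taking the infimum over $\omega$ proves (10), and hence [1, Theorem 3.8]. Taking $\sigma_0$ to be an empirical measure gives the mean-field limit [1, Theorem 3.10].

### 4.3. Other manifolds

Let $M$ be a complete connected Riemannian manifold. Let $D\subset M$ be open with compact closure, and suppose that no point of $\overline D$ lies in the cut locus of another. *Then Theorem 1 holds for $D$.*

We use two textbook facts. The set $\{(x,y):y\notin\operatorname{Cut}(x)\}$ is open, and $d^2$ is smooth on it. For each $o\in M$, the map $\log_o$ is a diffeomorphism from $M\setminus\operatorname{Cut}(o)$ onto an open subset of $T_oM$.

Choose $o\in D$, and put $\varphi=\log_o$ and $B=\varphi(D)$. In this chart, $F=-g'(d^2)\nabla_xd^2$ is locally Lipschitz on a neighbourhood of the compact set $\overline B\times\overline B$. After a cutoff supported in that neighbourhood, it is bounded and Lipschitz everywhere. Steps 2–4 use nothing else.

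This applies, for example, to the bands $(0,\pi-\varepsilon)\times(-h,h)$ of the cylinder $\mathbb S^1\times\mathbb R$, for every $h>0$. It therefore covers the compactly supported data of [1, Theorem 5.1].
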